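\documentclass{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{xspace}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\One}{\mathbf{1}}
\newcommand{\Norm}[1]{\lVert #1\rVert}
\newcommand{\UEOPL}{\ensuremath{\mathsf{UEOPL}}\xspace}
\newcommand{\OPDC}{\ensuremath{\mathsf{OPDC}}\xspace}
\newcommand{\DMAC}{\ensuremath{\mathsf{DMAC}}\xspace}
\newcommand{\MC}{\ensuremath{\mathsf{MonotoneContraction}}\xspace}
\newcommand{\up}{\mathsf{up}}
\newcommand{\down}{\mathsf{down}}
\newcommand{\zero}{\mathsf{zero}}

\title{Monotone Contractions: A Short Proof}
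\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Batziou, Fearnley, Gordon, Mehta, and Savani proved three results about finding an $\eps$-approximate fixed point of a monotone $\ell_\infty$-contraction of $[0,1]^d$. The problem belongs to \UEOPL; it can be solved with $O(\log(1/\eps))$ queries when $d=3$; and it can be solved with $O((c\log(1/\eps))^{\lceil d/3\rceil})$ queries in general. Both algorithms spend polynomial time between queries.

We give short, elementary proofs of all three results. The main ingredient is an algorithm that makes $O(\log(1/\eps))$ queries in every fixed dimension. It keeps weights on the possible values of the differences between coordinates of the solution, and doubles some of these weights in each round. Its only subroutines are weighted quantiles and shortest paths.
\end{abstract}

\section{Introduction}

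A function $g:[0,1]^d\to[0,1]^d$ is a \emph{monotone contraction} if it preserves the coordinatewise order and there is a $\lambda<1$ with $\Norm{g(x)-g(y)}_\infty\le\lambda\Norm{x-y}_\infty$ for all $x$ and $y$. The theorems of Tarski~\cite{Tarski} and Banach each provide a fixed point, and Banach's shows that there is only one. That point need not be rational, so the computational task is to find an \emph{$\eps$-approximate} fixed point, meaning a point $x$ with $\Norm{g(x)-x}_\infty\le\eps$.

\paragraph{Shapley games.}
The main application is to Shapley's stochastic games~\cite{Shapley}. Approximating the value of such a game reduces to this task, with one dimension for each state~\cite{EPRY}. The results below apply to these games through that reduction, just as they do in~\cite{BFGMS}.

\paragraph{Monotone functions.}
Monotonicity alone does not give a logarithmic algorithm. On a grid of side $n$, finding a fixed point of a monotone function takes $\Omega(\log^2 n)$ queries in two dimensions~\cite{EPRY}. Fearnley, P\'alv\"olgyi, and Savani~\cite{FPS} matched this bound in three dimensions, and introduced a \emph{decomposition theorem} for combining low-dimensional algorithms.

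Batziou et al.~\cite{BFGMS} showed that $O(\log(1/\eps))$ queries suffice in three dimensions if the function also contracts. Their algorithm searches over two-dimensional slices while maintaining a region made of a box, three lobes, and three sub-lobes. It has several routines for shrinking this region and a separate terminal phase. A further construction makes it return the least fixed point, which their decomposition theorem requires.

\paragraph{Contracting functions.}
Their algorithmic bounds have since been obtained, and improved, without monotonicity. Chen, Li, and Yannakakis~\cite{CLY25} showed that $O(d\log(1/\eps))$ queries suffice, by repeatedly querying a \emph{balanced point} of the set of remaining candidates. Feodorov and Haslebacher~\cite{FH} made this approach efficient in fixed dimension. Soleymani and Farina~\cite{SF} gave a quasipolynomial algorithm, and a preprint of OpenAI~\cite{OpenAI} gives a polynomial one, whose exposition by Fearnley~\cite{Fearnley} takes some thirty pages.

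The simplest earlier route that we know to the algorithmic results of~\cite{BFGMS} is that of Chen, Li, and Yannakakis~\cite{CLY26}. They express a balanced point as a fixed point of an auxiliary map, prove that this map is non-expansive, evaluate it by computing volumes of non-convex sets, and approximate its fixed point with a second fixed point algorithm. Their decomposition theorem constructs a non-expansive outer map on the fly, and passes through a variant of the problem with an enlarged range.

\paragraph{Our contribution.}
We give new proofs of the three main results of~\cite{BFGMS}.
\begin{enumerate}
\item The approximate fixed point problem for monotone contractions is in \UEOPL, through promise-preserving reductions that handle all violations (Theorem~\ref{thm:ueopl}).
\item In three dimensions, and in any other fixed dimension, $O(\log(1/\eps))$ queries suffice (Theorem~\ref{thm:final}).
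\item In $d$ dimensions, $O((c\log(1/\eps))^{\lceil d/3\rceil})$ queries suffice for an absolute constant $c$. The number $3$ can be replaced by any fixed $k$, with $c$ depending on $k$ (Theorem~\ref{thm:final}).
\end{enumerate}
As in~\cite{BFGMS}, the algorithms are for instances that are promised to be monotone and contracting, and they take polynomial time per query.

What is new is the proof, not the bounds. We use no volumes, no balanced points, no topology, and no error analysis: after one rounding step, everything is exact and takes place on an integer grid. Apart from textbook shortest path algorithms, the only result that we import is that the problem \OPDC is in \UEOPL~\cite{FGMS}, which~\cite{BFGMS} also uses. Unlike~\cite{CLY26,FH,SF,OpenAI}, we rely on monotonicity throughout.

\paragraph{Techniques.}
The algorithm uses iterative reweighting, in the tradition of Littlestone~\cite{Littlestone} and Clarkson~\cite{Clarkson}. Multiplicative weights also drive the algorithm of~\cite{OpenAI}. The closest scheme to ours is that of Fan and Kim~\cite{FK} for $\ell_p$ norms with finite $p$. They cut each coordinate axis at weighted quantiles, double the weights of light sets, one of which contains the corresponding coordinate of the solution, and track a product of weights. We use this same scheme, but on the \emph{differences} between coordinates. Our main observation is that, for a monotone function, the sets to be doubled are then given by a very simple rule (Section~\ref{sec:algo}).

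The rest of the paper follows the plan of~\cite{BFGMS}. The discrete problem \DMAC, the verification sequences and direction functions used for \UEOPL, and the idea of decomposing along least fixed points are all theirs. We shorten their arguments by deriving everything from a single inequality.

\section{MonotoneContraction and DMAC: Problem Definitions}
\label{sec:defs}

We write $\Norm{\cdot}$ for the $\ell_\infty$-norm, $\One$ for the all-ones vector, and $\One_S$ for the indicator vector of a set $S\subseteq[d]=\{1,\dots,d\}$. Inequalities, maxima, minima, and ceilings of vectors are coordinatewise, and logarithms are binary. Functions are given by polynomial-time Turing machines, numbers are given in binary, and an instance has size at least $d$. The next two problems are those of~\cite{BFGMS}, except that our grid starts at $0$.

\begin{definition}[\MC]
The input is a function $g:[0,1]^d\to[0,1]^d$ and rationals $\lambda\in[0,1)$ and $\eps\in(0,1)$. A solution is any of the following.
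\begin{enumerate}[leftmargin=5em,itemsep=0pt]
\item[(M1)] A point $x$ with $\Norm{g(x)-x}\le\eps$.
\item[(MV1)] Points $x\le y$ with $g(x)\not\le g(y)$.
\item[(MV2)] Points $x,y$ with $\Norm{g(x)-g(y)}>\lambda\Norm{x-y}$.
\end{enumerate}
\end{definition}

\begin{definition}[\DMAC]
The input is a function $f:G\to G$, where $G=\{0,1,\dots,N\}^d$ and $N\ge1$. A solution is any of the following.
\begin{enumerate}[leftmargin=5em,itemsep=0pt]
\item[(D1)] A point $x$ with $f(x)=x$.
\item[(DV1)] Points $x\le y$ with $f(x)\not\le f(y)$.
\item[(DV2)] Points $x,y$ with $\Norm{f(x)-f(y)}>\Norm{x-y}$.
\end{enumerate}
\end{definition}

Solutions whose label contains a V are \emph{violations}, and an instance that has none is \emph{violation-free}. A reduction is \emph{promise-preserving} if it sends violation-free instances to violation-free instances.

\paragraph{One inequality.}
Monotonicity and non-expansion can be combined as follows. This is a standard observation; compare~\cite{CT}.

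\begin{lemma}\label{lem:shift}
Let $x,y\in G$ and an integer $t\ge0$ satisfy $x\le y+t\One$, and let $w=\max(x,y)$. Unless one of the pairs $(x,w)$ and $(w,y)$ is a violation, we have
\begin{equation}\label{eq:shift}
f(x)\le f(y)+t\One.
\end{equation}
Conversely, if~\eqref{eq:shift} holds for all such $x$, $y$, and $t$, then $f$ is violation-free.
\end{lemma}
\begin{proof}
We have $x\le w$ and $\Norm{w-y}\le t$. If neither pair is a violation, then $f(x)\le f(w)\le f(y)+t\One$. For the converse, taking $t=0$ excludes (DV1), and taking $t=\Norm{x-y}$ with the points in both orders excludes (DV2).
\end{proof}

We say that dimension $i$ \emph{rises} at $x$ if $f_i(x)>x_i$.

\begin{corollary}\label{cor:rise}
Suppose that $x\le y+t\One$ for an integer $t\ge0$, with equality in dimension $i$. If $i$ rises at $x$, then either $i$ rises at $y$ or Lemma~\ref{lem:shift} gives a violation.
\end{corollary}
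\begin{proof}
If~\eqref{eq:shift} holds, then $f_i(y)\ge f_i(x)-t>x_i-t=y_i$.
\end{proof}

\paragraph{Least fixed points.}
We need Tarski's theorem only in the following form.

\begin{lemma}\label{lem:tarski}
A violation-free $f$ has a fixed point $z$ such that $z\le y$ whenever $f(y)\le y$. In particular, $z$ is the least fixed point of $f$.
\end{lemma}
\begin{proof}
By monotonicity, the sequence $0,f(0),f(f(0)),\dots$ is non-decreasing and stays below every $y$ with $f(y)\le y$. Since $G$ is finite, the sequence reaches a fixed point.
\end{proof}

\section{Technical Overview}

Rounding up turns a monotone contraction into a \DMAC instance $f$ with $N=\lceil1/\eps\rceil$. All of our arguments then concern the least fixed point $z$ of $f$.

\paragraph{UEOPL containment.}
As in~\cite{BFGMS}, we recognise $z$ by starting one unit below it and climbing back along rising dimensions. By Corollary~\ref{cor:rise}, such a climb can never overtake a point at which nothing rises. This one fact deals with all violations.

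\paragraph{The algorithm.}
Give every point a dummy coordinate $x_0=0$. The information that a query at $x$ provides about $z$ is governed by the indices at which $z_i-x_i$ is largest or smallest. These indices depend only on how each difference $x_i-x_j$ compares with $z_i-z_j$, so we search for the differences of $z$.

In each round we split the range of each difference into a constant number of intervals, each of which is a single value or has small weight. This cuts the grid into a constant number of cells. A few queries per cell discard those in which some dimension rises everywhere, and we select the lowest cell that survives. Either its least point is $z$, or one of its light intervals contains the corresponding difference of $z$. We do not know which interval this is, so we double the weights of all of them. The weights of the true differences outgrow the total weights, which can happen for only $O(\log N)$ rounds.

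The algorithm finds $z$ exactly, so it can be nested inside itself to handle any dimension.

\section{Reducing MonotoneContraction to DMAC}

Given $g$, $\lambda$, and $\eps$, set $N=\lceil1/\eps\rceil$ and define $f:G\to G$ by
\[
f(x)=\lceil N\cdot g(x/N)\rceil .
\]
A query to $f$ costs one query to $g$.

\begin{theorem}\label{thm:reduction}
This is a promise-preserving polynomial-time reduction from \MC to \DMAC.
\end{theorem}
\begin{proof}
We map solutions back by dividing by $N$, and use the bounds $f_i(x)-1<N g_i(x/N)\le f_i(x)$.
\begin{itemize}
\item If $f(x)=x$, then $\Norm{g(x/N)-x/N}<1/N\le\eps$, which gives (M1).
\item If $x\le y$ and $f_i(x)>f_i(y)$, then $g_i(x/N)>g_i(y/N)$, which gives (MV1).
\item If $x,y$ is of type (DV2), then, after swapping the points if necessary, $f_i(x)-f_i(y)\ge\Norm{x-y}+1$ for some $i$. Hence $g_i(x/N)-g_i(y/N)>\Norm{x-y}/N$, which gives (MV2).
\end{itemize}
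Violations are mapped to violations, so the reduction is promise-preserving.
\end{proof}

\section{DMAC is in UEOPL}

In this section $f$ may have violations. We reduce to the problem One Permutation Discrete Contraction.

\begin{definition}[\OPDC~\cite{FGMS}]
The input consists of circuits for functions $D_1,\dots,D_d:G\to\{\up,\down,\zero\}$. Two points are in the same \emph{$k$-slice} if they agree in all dimensions greater than $k$. A point $x$ is a \emph{$k$-zero} if $D_j(x)=\zero$ for all $j\le k$. A solution is any of the following, where $k\in[d]$.
\begin{enumerate}[leftmargin=5em,itemsep=0pt]
\item[(O1)] A $d$-zero.
\item[(OV1)] Two distinct $k$-zeros in the same $k$-slice.
\item[(OV2)] Two $(k-1)$-zeros $x,y$ in the same $k$-slice with $x_k=y_k+1$, $D_k(x)=\down$, and $D_k(y)=\up$.
\item[(OV3)] A $(k-1)$-zero $x$ with $x_k=0$ and $D_k(x)=\down$, or with $x_k=N$ and $D_k(x)=\up$.
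\end{enumerate}
\end{definition}

Fearnley, Gordon, Mehta, and Savani~\cite{FGMS} proved that \OPDC is in \UEOPL, by a promise-preserving reduction.

\subsection{Verifying Least Fixed Points}

Let $0\le k\le d$. A point is \emph{$k$-stable} if no dimension $i\le k$ rises there. The \emph{$k$-climb} of $x$ is the following version of the verification sequence of~\cite{BFGMS}. Start at $v=\max(x-\One_{[k]},0)$. While some $i$ has $v_i<x_i$ and rises at $v$, increase $v_i$ by one for the smallest such $i$. The climb takes at most $k$ steps, stays below $x$, and stays in the $k$-slice of $x$. We call $x$ \emph{$k$-verified} if it is $k$-stable and its $k$-climb ends at $x$. Every point is $0$-verified.

\begin{lemma}\label{lem:verified}
Let $x$ be $k$-verified, and let $y$ be a $k$-stable point in the same $k$-slice. If $x\not\le y$, then we can find a violation in polynomial time.
\end{lemma}
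\begin{proof}
Let $t=\max_j(x_j-y_j)-1\ge0$. The inequality $v\le y+t\One$ holds at the start of the $k$-climb of $x$ and fails at its end. Consider the first step that breaks it, and suppose that this step increases dimension $i\le k$ from the point $v$. Then $v\le y+t\One$ with equality in dimension $i$. Since $i$ rises at $v$ but not at $y$, Corollary~\ref{cor:rise} gives a violation.
\end{proof}

\subsection{Reducing DMAC to OPDC}

We keep the grid $G$ and define the polynomial-time computable functions
\[
D_k(x)=\begin{cases}
\up&\text{if $k$ rises at $x$,}\\
\zero&\text{if $x$ is $k$-verified,}\\
\down&\text{otherwise.}
\end{cases}
\]
The first two cases are exclusive, and every $k$-zero is $k$-verified.

\begin{lemma}\label{lem:back}
In polynomial time, an \textup{(O1)} solution can be turned into a \DMAC solution, and an \OPDC violation can be turned into a \DMAC violation.
\end{lemma}
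\begin{proof}
We take the four types of solution in turn.

(O1) Here $x$ is $d$-verified, so $f(x)\le x$. If $x$ is not fixed, then $f_i(x)<x_i$ for some $i$. Thus $x_i\ge1$, and the $d$-climb of $x$ increased dimension $i$ from some point $v\le x$. We have $f_i(v)>v_i=x_i-1\ge f_i(x)$, so $(v,x)$ is of type (DV1).

(OV1) Both points are $k$-verified, and they are distinct, so Lemma~\ref{lem:verified} applies to them in one of the two orders.

(OV2) The point $x$ is $k$-stable but not $k$-verified, so its $k$-climb ends at a point $v\le x$ with $v\ne x$. If some $i\le k$ rises at $v$, then $v_i=x_i$ because the climb has stopped. In that case $f_i(v)>x_i\ge f_i(x)$, and $(v,x)$ is of type (DV1). So assume that $v$ is $k$-stable. There are two possible values for $v_k$.
\begin{itemize}
\item If $v_k=x_k$, then $v$ is in the $(k-1)$-slice of $x$. Since $x$ is $(k-1)$-verified and $x\not\le v$, Lemma~\ref{lem:verified} gives a violation.
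\item If $v_k=y_k$, then $v$ is in the $(k-1)$-slice of $y$, and $y$ is $(k-1)$-verified. So Lemma~\ref{lem:verified} gives a violation unless $y\le v$. If $y\le v$, then $(y,v)$ is of type (DV1), because $f_k(y)>y_k=v_k\ge f_k(v)$.
\end{itemize}

(OV3) This cannot occur. If $x_k=N$, then $k$ does not rise at $x$. If $x_k=0$, then the $k$-climb of $x$ equals its $(k-1)$-climb, which ends at $x$. So either $k$ rises at $x$ or $x$ is $k$-verified, and in both cases $D_k(x)\ne\down$.
\end{proof}

If $f$ is violation-free, then a $d$-zero $x$ is the least fixed point $z$, since Lemma~\ref{lem:verified} gives $x\le z$ and Lemma~\ref{lem:tarski} gives $z\le x$. Together with Theorem~\ref{thm:reduction}, this proves the first main result.

\begin{theorem}\label{thm:ueopl}
There are promise-preserving polynomial-time reductions from \MC and from \DMAC to \OPDC, and so both problems are in \UEOPL. On a violation-free \DMAC instance, the reduction yields the least fixed point.
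\end{theorem}

\section{A Decomposition Theorem}

From now on $f$ is violation-free. Let $d=a+b$. Write points as $(u,v)$, where $u$ has $a$ coordinates and $v$ has $b$, and write $f=(f',f'')$ accordingly. For each $u$, the function $f_u(v)=f''(u,v)$ is violation-free. Let $\varphi(u)$ be its least fixed point, and define
\[
F(u)=f'(u,\varphi(u)).
\]

\begin{lemma}\label{lem:outer}
The function $F$ is violation-free. If $u^*$ is its least fixed point, then $(u^*,\varphi(u^*))$ is the least fixed point of $f$.
\end{lemma}
\begin{proof}
Suppose that $u\le\tilde u+t\One$ for an integer $t\ge0$, and let $p=\min(\varphi(\tilde u)+t\One,N\One)$. We have $(u,p)\le(\tilde u,\varphi(\tilde u))+t\One$, so~\eqref{eq:shift} gives $f_u(p)\le\varphi(\tilde u)+t\One$. Also $f_u(p)\le N\One$, and hence $f_u(p)\le p$. Lemma~\ref{lem:tarski} now gives $\varphi(u)\le p$, and therefore
\begin{equation}\label{eq:phi}
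(u,\varphi(u))\le(\tilde u,\varphi(\tilde u))+t\One.
\end{equation}
Applying~\eqref{eq:shift} again yields $F(u)\le F(\tilde u)+t\One$. So $F$ is violation-free by Lemma~\ref{lem:shift}.

The point $(u^*,\varphi(u^*))$ is fixed by $f$. If $(u,v)$ is any fixed point of $f$, then $\varphi(u)\le v$, and so $F(u)\le f'(u,v)=u$. Lemma~\ref{lem:tarski} gives $u^*\le u$, and then~\eqref{eq:phi} with $t=0$ gives $\varphi(u^*)\le\varphi(u)\le v$.
\end{proof}

We say that an algorithm \emph{LFP-solves} \DMAC if it terminates on every violation-free instance, and its last query is at the least fixed point. A \emph{step} is the computation before the first query, between two consecutive queries, or after the last query.

\begin{theorem}\label{thm:decomp}
Fix $N$. Suppose that \DMAC can be LFP-solved in dimensions $a$ and $b$ with $q_a$ and $q_b$ queries, and with steps that take time $\tau_a$ and $\tau_b$. Then it can be LFP-solved in dimension $a+b$ with $q_aq_b$ queries, and with steps that take time $\tau_a+2\tau_b$ plus the time to copy a constant number of points.
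\end{theorem}
\begin{proof}
Run the first algorithm on $F$. When it queries $u$, run the second algorithm on $f_u$. The last query of this inner run evaluates $f$ at $(u,\varphi(u))$, and so supplies $F(u)$. By Lemma~\ref{lem:outer}, the final query to $f$ is at its least fixed point. Between two queries to $f$ there is at most one outer step, and there are at most two inner steps.
\end{proof}

\section{An Algorithm for Fixed-Dimensional DMAC}
\label{sec:algo}

Until Section~\ref{sec:result}, the dimension $d$ is a constant. Let $z$ be the least fixed point of $f$, and set $x_0=0$ for every $x\in G$. By a \emph{pair} we mean a pair $(i,j)$ with $0\le j<i\le d$. There are $m=d(d+1)/2$ pairs, and for each of them $x_i-x_j$ lies in $V=\{-N,\dots,N\}$.

\subsection{Cells and Corners}

A \emph{cell} is specified by an interval $I_{ij}\subseteq V$ for each pair, and is the set
\[
C=\{x\in G : x_i-x_j\in I_{ij}\text{ for all pairs }(i,j)\}.
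\]
The next lemma is a standard fact about difference constraints; see~\cite[Section~24.4]{CLRS}.

\begin{lemma}\label{lem:corners}
In time polynomial in $\log N$, we can decide whether $C$ is empty and, if it is not, compute \emph{corners} $c^0,c^1,\dots,c^d\in C$ such that
\begin{equation}\label{eq:corner}
c^i_i-c^i_j\ge x_i-x_j\qquad\text{for all $x\in C$ and all $i,j\in\{0,\dots,d\}$.}
\end{equation}
In particular, $c^0$ is the least point of $C$.
\end{lemma}
\begin{proof}
The conditions that define $C$, including $0\le x_a-x_0\le N$, can be written as $x_a-x_b\le\ell(a,b)$ for distinct $a,b\in\{0,\dots,d\}$, with each $\ell(a,b)$ an integer. Regard $\ell(a,b)$ as the length of an arc from $a$ to $b$. If there is a negative cycle, then summing its constraints shows that $C$ is empty.

Otherwise, let $\delta(a,b)$ be the length of a shortest path from $a$ to $b$, and set $c^i_j=\delta(i,0)-\delta(i,j)$. Then $c^i_0=0$ and $c^i_a-c^i_b=\delta(i,b)-\delta(i,a)\le\ell(a,b)$, so $c^i\in C$. Summing the constraints along a shortest path gives $x_i-x_j\le\delta(i,j)=c^i_i-c^i_j$ for every $x\in C$.
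\end{proof}

We call a non-empty cell \emph{blocked} if some dimension $i\in[d]$ rises at the corner $c^i$. This can be tested with $d$ queries.

\begin{lemma}\label{lem:blocked}
A blocked cell does not contain $z$.
\end{lemma}
\begin{proof}
Suppose that $i$ rises at $c^i$ and that $z\in C$. Let $t=c^i_i-z_i$. By~\eqref{eq:corner} we have $c^i_j-z_j\le t$ for all $j$, and the case $j=0$ shows that $t\ge0$. So $i$ rises at $z$ by Corollary~\ref{cor:rise}, which is impossible at a fixed point.
\end{proof}

The following partial converse is the key to the algorithm.

\begin{lemma}\label{lem:key}
Let $C$ be a non-empty cell that is not blocked, and suppose that $c^0\not\ge z$. Then there is a pair $(i,j)$ with $|I_{ij}|\ge2$ and $z_i-z_j\in I_{ij}$.
\end{lemma}
\begin{proof}
Suppose not, so that each $I_{ij}$ is a single integer or misses $z_i-z_j$. In either case the sign (negative, zero, or positive) of
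\[
(z_i-x_i)-(z_j-x_j)=(z_i-z_j)-(x_i-x_j)
\]
is the same for all $x\in C$. Hence the set $S\subseteq\{0,\dots,d\}$ of indices that maximise $z_i-x_i$ is the same for all $x\in C$. At $x=c^0$ the maximum is positive, so $0\notin S$, and $z_i\ge1$ for all $i\in S$.

Consider the grid point $y=z-\One_S$. Since $z\not\le y$, Lemma~\ref{lem:tarski} shows that some dimension $i$ rises at $y$. We must have $i\in S$, because otherwise $f_i(y)\le f_i(z)=z_i=y_i$.

Now let $t=z_i-c^i_i-1$. Since $c^i\in C$, the integer $z_j-c^i_j$ equals $t+1$ for $j\in S$, and is at most $t$ for $j\notin S$. The case $j=0$ shows that $t\ge0$. Thus $y\le c^i+t\One$ with equality in dimension $i$. By Corollary~\ref{cor:rise}, dimension $i$ rises at $c^i$, and so $C$ is blocked. This is a contradiction.
\end{proof}

\subsection{The Main Algorithm}

For each pair, the algorithm keeps a positive weight $w_{ij}(s)$ on every value $s\in V$. Let $W_{ij}=\sum_{s\in V}w_{ij}(s)$.

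\begin{lemma}\label{lem:partition}
For each pair, $V$ can be partitioned into at most $4m$ intervals, each of which is a single integer or has weight at most $W_{ij}/(2m)$.
\end{lemma}
\begin{proof}
For $r=1,\dots,2m$, let $b_r$ be the least value with $\sum_{s\le b_r}w_{ij}(s)\ge rW_{ij}/(2m)$. Note that $b_{2m}=N$. Use the singletons $\{b_r\}$ and the at most $2m$ gaps that they leave. Each gap has weight less than $W_{ij}/(2m)$.
\end{proof}

The algorithm sets all weights to $1$ and then repeats the following round.
\begin{enumerate}
\item\label{st:cut} Partition $V$ for each pair as in Lemma~\ref{lem:partition}. Choosing one interval for each pair, in all possible ways, partitions $G$ into at most $(4m)^m$ non-empty cells.
\item\label{st:test} Query the corners $c^1,\dots,c^d$ of each of these cells, and discard the cells that are blocked.
\item\label{st:pick} Among the remaining cells, select a cell $C$ whose least point $c^0$ has the smallest sum of coordinates. Query $c^0$, and stop if $f(c^0)=c^0$.
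\item\label{st:double} For each interval $I_{ij}$ of $C$ with $|I_{ij}|\ge2$, double $w_{ij}(s)$ for all $s\in I_{ij}$.
\end{enumerate}

\paragraph{Correctness.}
Each round either finds $z$ or makes progress.

\begin{lemma}\label{lem:round}
In every round, some cell remains after Step~\ref{st:test}. If the algorithm stops, then $c^0=z$. Otherwise, Step~\ref{st:double} doubles $w_{ij}(z_i-z_j)$ for at least one pair.
\end{lemma}
\begin{proof}
The cell that contains $z$ remains, by Lemma~\ref{lem:blocked}, and its least point is below $z$. So the coordinate sum of the selected point $c^0$ is at most that of $z$. Consequently, $c^0\ge z$ implies $c^0=z$. If $c^0$ is fixed, then $c^0\ge z$, and so $c^0=z$. If $c^0$ is not fixed, then $c^0\ne z$, so $c^0\not\ge z$, and Lemma~\ref{lem:key} applies to $C$.
\end{proof}

\paragraph{The running time.}
It remains to count the rounds.

\begin{lemma}\label{lem:rounds}
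Step~\ref{st:double} is executed at most $4m\log(2N+1)$ times.
\end{lemma}
\begin{proof}
Consider the product over all pairs
\[
\Phi=\prod_{(i,j)}\frac{w_{ij}(z_i-z_j)}{W_{ij}} .
\]
It starts at $(2N+1)^{-m}$ and never exceeds $1$. In Step~\ref{st:double} no numerator decreases, and at least one doubles by Lemma~\ref{lem:round}. Each denominator grows by a factor of at most $1+1/(2m)$ by Lemma~\ref{lem:partition}. So $\Phi$ is multiplied by at least
\[
2\left(1+\frac1{2m}\right)^{-m}\ge\frac2{\sqrt e}>2^{1/4},
\]
and the bound follows.
\end{proof}

Each round makes at most $d(4m)^m+1$ queries, which is a constant. After $T$ rounds, each function $w_{ij}$ is constant on each of at most $2T+1$ intervals, and takes integer values that are at most $2^T$. We store it as a list of these intervals and values. Each $b_r$ in Lemma~\ref{lem:partition} is then found by scanning the list and performing one division. Since $T=O(\log(N+1))$, the total time outside the queries is polynomial in $\log N$. We have proved the following.

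\begin{theorem}\label{thm:fixed}
For every fixed $d$, violation-free $d$-dimensional \DMAC can be LFP-solved with $O(\log(N+1))$ queries, in time that is polynomial in $\log N$.
\end{theorem}

\subsection{The Result}
\label{sec:result}

Now let $d$ be arbitrary, and fix $k\ge1$. By Theorem~\ref{thm:fixed}, there is a constant $c_k$ such that $c_k\log(N+1)$ queries suffice in each dimension up to $k$. For $d>k$, apply Theorem~\ref{thm:decomp} with $a=d-k$ and $b=k$, and use induction on $d$. Each of the $\lceil d/k\rceil-1$ applications multiplies the number of queries by at most $c_k\log(N+1)$, and adds a polynomial in $d$ and $\log N$ to the time of a step.

\begin{theorem}\label{thm:dmac}
For every fixed $k\ge1$, the least fixed point of a violation-free $d$-dimensional \DMAC instance can be found with at most $(c_k\log(N+1))^{\lceil d/k\rceil}$ queries. Each step takes time polynomial in $d$ and $\log N$.
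\end{theorem}

Finally, we return to a monotone contraction $g$. If $\eps>1/2$, then the centre of the cube is a solution. Otherwise, Theorem~\ref{thm:reduction} gives a violation-free \DMAC instance with $N+1\le1/\eps+2\le1/\eps^2$, and so $\log(N+1)\le2\log(1/\eps)$.

\begin{theorem}\label{thm:final}
For every fixed $k\ge1$ and every $\eps\le1/2$, an $\eps$-approximate fixed point of a monotone contraction $g:[0,1]^d\to[0,1]^d$ can be found with at most $(2c_k\log(1/\eps))^{\lceil d/k\rceil}$ queries to $g$. Each step takes time polynomial in the size of the instance.
\end{theorem}

Taking $k=3$ gives $O(\log(1/\eps))$ queries in three dimensions and $O((c\log(1/\eps))^{\lceil d/3\rceil})$ queries in $d$ dimensions, which are the two algorithmic results of~\cite{BFGMS}.

\end{document}
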